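\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{noCounterDef}{Definition}

\title{\textbf{A short proof that end spaces of graphs are normal}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  We give a short proof of Spr\"ussel's theorem that every graph forms a normal
  space together with its ends. It consists of a single exchange of vertices
  between two finite separators.
\end{abstract}

\section{Introduction}

Ends of arbitrary graphs go back to Halin~\cite{Hal64}. They form a topological
space $\Omega(G)$, which sits inside the space $\hat V(G)$ of vertices and ends
studied by Polat~\cite{Pol96}, and inside the space $|G|$ of Diestel and
K\"uhn~\cite{DK04}, which contains the edges as well. In general these spaces are
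neither compact nor metrizable~\cite{Die06}. Nevertheless, Spr\"ussel~\cite{Spr08}
proved that all three are normal; for $\Omega(G)$ see also
\cite[Lemma~4.14]{Pol96}.

Spr\"ussel chooses separators by transfinite recursion, each adding as little as
possible to the earlier ones. He then controls their limit points by means of a
comb and a recursively constructed family of disjoint rays. Kurkofka, Melcher and
Pitz~\cite{KMP21} obtained a short proof of the stronger property of
paracompactness. They build an increasing sequence of rayless normal trees, using
Jung's theorem on dispersed sets~\cite{Jung69} and the direction theorem of
Diestel and K\"uhn~\cite{DK03}. Pitz~\cite{Pitz23} deduced that end spaces are
monotonically normal from their representation by order trees~\cite{KP21}.

The proof in this note needs none of these tools, and it never considers a limit
of separators. We well-order the finite sets of vertices. Given two disjoint
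closed sets, we let each end in either of them choose the first finite set that
cuts it off from the other. Comparing just two of these choices at a time shows
that the resulting neighbourhoods are already disjoint.

The comparison is an instance of uncrossing, a technique familiar from minimum
cuts~\cite{GH61} and also used for ends~\cite{Car19}. Its closest finite relative
is the disjointness of minimal minimum isolating cuts; see Li and
Panigrahi~\cite{LP20} and, for vertex cuts, \cite{LNPSY21}. Breaking ties between
separations of equal order is an old device too~\cite{RS91}. What we add is the
observation that the colexicographic well-ordering makes this finite argument work
in every graph, and that normality follows.

\section{Definitions, background, and statement of results}
\label{sec:notation}

Throughout, $G$ is an arbitrary graph. A \emph{ray} is a one-way infinite path,
and its subrays are its \emph{tails}. An \emph{end} is a class of rays under the
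equivalence relation of having tails in a common component of $G-S$ for every
finite $S\subseteq V(G)$. Thus for each end $\omega$ and each finite $S$, exactly
one component $C(S,\omega)$ of $G-S$ contains a tail of every ray in $\omega$. We
say that $\omega$ \emph{lives} in this component. Components are identified with
their vertex sets, and $\hat C(S,\omega)$ denotes $C(S,\omega)$ together with all
ends living in it. Note that $C(S',\omega)\subseteq C(S,\omega)$ implies
$\hat C(S',\omega)\subseteq\hat C(S,\omega)$.

Write $\Omega(G)$ for the set of ends. In the space
$\hat V(G)=V(G)\cup\Omega(G)$ every vertex is an isolated point, and an end
$\omega$ has the sets $\hat C(S,\omega)$, with $S$ finite, as a basis of open
neighbourhoods. This space is Hausdorff: distinct ends live in distinct components
of some $G-S$, and $\hat C(\{v\},\omega)$ misses the vertex $v$. Its closed
subspace $\Omega(G)$ is the \emph{end space} of $G$.

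\begin{noCounterDef}
  A space is \emph{normal} if it is Hausdorff and every two disjoint closed sets
  lie in disjoint open sets.
\end{noCounterDef}

\begin{theorem}[\cite{Spr08}]
  \label{thm:ends}
  The end space $\Omega(G)$ of every graph $G$ is normal.
\end{theorem}

Normality passes to closed subspaces, so it is enough to prove the following.

\begin{theorem}[\cite{Spr08}]
  \label{thm:Vhat}
  The space $\hat V(G)$ is normal for every graph $G$.
\end{theorem}

This is done in Section~\ref{sec:proof}. The corresponding theorem for $|G|$ is
stated and proved in Section~\ref{sec:edges}.

Fix a well-ordering of $V(G)$. For distinct finite sets $S,S'\subseteq V(G)$, write
\[
  S'\prec S\quad\text{if the largest vertex of the symmetric difference
  $S\mathbin{\triangle}S'$ lies in $S$.}
\]
This is the \emph{colexicographic order}. The only fact we need about it is
standard.

\begin{lemma}
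  \label{lemma:colex}
  The relation $\prec$ well-orders the finite subsets of $V(G)$.
\end{lemma}

\begin{proof}
  List each set in decreasing order. Then $\prec$ is the lexicographic order of the
  lists, in which a list precedes its extensions; so it is linear. From a non-empty
  family of lists, keep those with the smallest first entry, of these the ones with
  the smallest second entry, and so on, until some remaining list has no next
  entry. This must happen, because the selected entries decrease strictly. That
  list is the least of the family.
\end{proof}

\section{Proof of normality}
\label{sec:proof}

To separate two closed sets, one might cut off each end of either set from the
other set by as few vertices as possible. This fails already for the two ends of a
double ray: any single vertex will do for either end, and the two neighbourhoods
may overlap. We therefore minimize with respect to $\prec$ instead.

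Call a finite set $S\subseteq V(G)$ \emph{optimal} for an end $\omega$ if no
$S'\prec S$ satisfies $C(S',\omega)\subseteq C(S,\omega)$. Given any finite $S_0$,
Lemma~\ref{lemma:colex} provides a least $S$ with
$C(S,\omega)\subseteq C(S_0,\omega)$, and this $S$ is optimal for $\omega$. Hence
the sets $\hat C(S,\omega)$ with $S$ optimal for $\omega$ form a neighbourhood
basis of $\omega$.

\begin{lemma}
  \label{lemma:exchange}
  Let $S$ be optimal for the end $\alpha$, and $T$ for the end $\beta$. If
  $\beta\notin\hat C(S,\alpha)$ and $\alpha\notin\hat C(T,\beta)$, then
  $\hat C(S,\alpha)\cap\hat C(T,\beta)=\emptyset$.
\end{lemma}

\begin{proof}
  Put $C=C(S,\alpha)$ and $D=C(T,\beta)$. It suffices to show that
  $C\cap D=\emptyset$, since then no end lives in both. Suppose that $D$ meets $C$.
  As $\beta$ does not live in $C$, the connected set $D$ is not contained in $C$,
  and so it meets $S$. Thus the finite set
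  \[
    Z=(S\cap D)\cup(T\cap C)
  \]
  is non-empty. By symmetry we may assume that its largest vertex lies in
  $S\cap D$. Exchange $S\cap D$ for $T\cap C$, that is, let
  \[
    S'=(S\setminus D)\cup(T\cap C).
  \]
  Since $S$ avoids $C$, we have $S\mathbin{\triangle}S'=Z$. Therefore $S'\prec S$.

  Now consider $F=C\setminus(D\cup T)$, which avoids $S'$. Every ray in $\alpha$
  has a tail in $F$, because $\alpha$ lives in $C$ and in a component of $G-T$
  other than $D$. A neighbour $w\notin F$ of a vertex in $F$ lies in $C\cup S$ but
  not in $D$. If $w\in S$, then $w\in S\setminus D$; if $w\in C$, then
  $w\in T\cap C$. In both cases $w\in S'$. Hence
  $C(S',\alpha)\subseteq F\subseteq C$, contrary to the optimality of~$S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Vhat}]
  Let $A,B\subseteq\hat V(G)$ be closed and disjoint. Give each $x\in A\cup B$ an
  open neighbourhood $U_x$ that avoids the other of the two sets: take $U_x=\{x\}$
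  for a vertex, and $U_x=\hat C(S,x)$ with $S$ optimal for $x$ for an end. Then
  $U_a\cap U_b=\emptyset$ for all $a\in A$ and $b\in B$. This is immediate if $a$
  or $b$ is a vertex, and it is Lemma~\ref{lemma:exchange} if both are ends. So
  $\bigcup_{a\in A}U_a$ and $\bigcup_{b\in B}U_b$ are disjoint open sets containing
  $A$ and $B$.
\end{proof}

\section{Topologies that include the edges}
\label{sec:edges}

The set $|G|$ arises from $\hat V(G)$ by joining the endvertices of each edge $e$
by a copy of $[0,1]$. We denote this copy again by $e$, and its metric by $d_e$.
The two topologies for which normality is proved in~\cite{Spr08} are
\textsc{MTop} and \textsc{Top}. We describe them in a way that lets us treat both
at once.

A \emph{core} of an end $\omega$ is a set $K(S,\omega)$, with $S$ finite,
consisting of $\hat C(S,\omega)$ and all edges with both endvertices in
$C(S,\omega)$. Any other point $x$ has $\{x\}$ as its only core. For a core $K$
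and a function $r\colon E(G)\to(0,1]$, let
\[
  N(K,r)=K\cup\bigcup_{e\in E(G)}
  \{\,z\in e : d_e(y,z)<r(e)\text{ for some }y\in K\cap e\,\}.
\]
In \textsc{Top}, the basic open neighbourhoods of a point $x$ are the sets
$N(K,r)$ such that $K$ is a core of $x$ and $N(K,r)\setminus K$ consists of inner
points of edges. (The last condition restricts $r$ only when $x$ is itself an
inner point.) In \textsc{MTop}, the function $r$ must in addition be constant.

In both topologies points are closed. Indeed, for $x\ne y$ some core $K$ of $x$
misses $y$, and then so does $N(K,r)$ for a small constant $r$.

\begin{theorem}[\cite{Spr08}]
  \label{thm:graph}
  For every graph $G$, the space $|G|$ is normal both in \textsc{MTop} and in
  \textsc{Top}.
\end{theorem}

As in~\cite{Spr08}, the edges are dealt with by halving radii.

\begin{proof}
  As points are closed, we only have to separate disjoint closed sets $A$ and $B$.
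  Give each $x\in A\cup B$ a basic neighbourhood $N_x=N(K_x,r_x)$ that avoids the
  other of the two sets. If $x$ is an end, we may shrink $K_x$ so that
  $K_x=K(S,x)$ with $S$ optimal for $x$. Put $U_x=N(K_x,r_x/2)$. Again it suffices
  to show that $U_a\cap U_b=\emptyset$ for all $a\in A$ and $b\in B$.

  First, $K_a\cap K_b=\emptyset$. If $a$ and $b$ are both ends, this follows from
  Lemma~\ref{lemma:exchange}; otherwise it holds because $a\notin N_b$ and
  $b\notin N_a$. Next,
  \begin{equation}
    \label{eq:cores}
    N_a\cap K_b=\emptyset\qquad\text{and}\qquad N_b\cap K_a=\emptyset.
  \end{equation}
  By symmetry we need only check the first equation, and it is clear if
  $K_b=\{b\}$. If $b$ is an end, then $K_b$ contains every edge of which it
  contains an inner point. But each point of $N_a\setminus K_a$ is an inner point
  of an edge meeting $K_a$, and so it cannot lie in $K_b$.

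  Now suppose that $z\in U_a\cap U_b$. By~\eqref{eq:cores}, $z$ lies in neither
  core. So it is an inner point of an edge $e$, and there are $y_a\in K_a\cap e$
  and $y_b\in K_b\cap e$ with $d_e(y_a,z)<r_a(e)/2$ and $d_e(y_b,z)<r_b(e)/2$.
  If, say, $r_b(e)\le r_a(e)$, then $d_e(y_a,y_b)<r_a(e)$. Thus
  $y_b\in N_a\cap K_b$, contradicting~\eqref{eq:cores}.
\end{proof}

Spr\"ussel goes on to deduce from Theorem~\ref{thm:graph} that the quotient
$\tilde G$ of $|G|$, in which vertices are identified with the ends they dominate,
is normal when no end is dominated by two vertices. That deduction does not depend
on how Theorem~\ref{thm:graph} is proved, and we do not repeat it.

Our argument gives somewhat more than normality. A Hausdorff space is
\emph{monotonically normal} if one can assign to every open set $O$ and every
$x\in O$ an open set $U(x,O)$ with $x\in U(x,O)\subseteq O$, in such a way that
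$U(x,O)$ and $U(y,O')$ are disjoint whenever $x\notin O'$ and $y\notin O$. This
property passes to all subspaces and implies collectionwise normality. For end
spaces it is due to Pitz~\cite{Pitz23}, who shows that the standard neighbourhoods
in the ray space of an order tree behave as in Lemma~\ref{lemma:exchange}.

\begin{corollary}
  For every graph $G$, the space $|G|$ is monotonically normal in \textsc{MTop}
  and in \textsc{Top}. Hence so are $\hat V(G)$ and $\Omega(G)$.
\end{corollary}

\begin{proof}
  Given $x\in O$, choose a basic neighbourhood $N_x\subseteq O$, with an optimal
  separator if $x$ is an end, and let $U(x,O)$ be the set $U_x$ obtained by halving
  its radii. The above proof that $U_a\cap U_b=\emptyset$ used nothing about $A$
  and $B$ except that $a\notin N_b$ and $b\notin N_a$.
\end{proof}

Unlike~\cite{KMP21}, we do not obtain paracompactness.

\end{document}
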